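\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}

\title{Smith Equivalence Begins in Dimension Seven}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In this paper, we determine the smallest dimension in which P.~A.~Smith's question on the tangent representations at the fixed points of a smooth action on a sphere has a negative answer. We show that if a compact Lie group acts smoothly on a homology sphere of dimension at most six, then the representations at any two fixed points are isomorphic. We then construct a smooth action of the cyclic group of order $12$ on the standard sphere $S^7$ with exactly two fixed points, at which the representations are not isomorphic. The smallest examples known before, due to Cappell and Shaneson, have dimension nine.
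\end{abstract}

\section{Introduction}
Much of the theory of transformation groups is concerned with comparing smooth actions on spheres with linear ones. In \cite{Sm60}, Smith asked whether a finite group which acts smoothly on a sphere with exactly two fixed points must have isomorphic tangent representations at these points. Two representations arising in this way are now called Smith equivalent. Positive results can be found in \cite{AB68}, \cite{Mi66} and \cite{Sa76}, and negative ones in \cite{CS82}, \cite{Pe83} and \cite{PS02}. Most of the constructions fix a group and let the dimension be large, and much less is known about spheres of small dimension. Here, we find the dimension in which non-isomorphic Smith equivalent representations first appear.

We will not try to list the groups for which such representations exist. Instead, we bound the dimension and allow all groups. More precisely, we show that for a smooth action of a compact Lie group on an integral homology sphere of dimension at most six, all fixed points have isomorphic tangent representations (Theorem \ref{thm:six}). On the other hand, the cyclic group of order $12$ acts smoothly on $S^7$ with exactly two fixed points and tangent representations
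$$t\oplus t\oplus t^2\oplus\delta\qquad\text{and}\qquad t^5\oplus t^5\oplus t^2\oplus\delta$$
(Theorem \ref{thm:seven}). Here, $t^a$ is the plane on which a fixed generator acts by rotation through $2\pi a/12$, and $\delta$ is the nontrivial one-dimensional representation.

In \cite{AB68} and \cite{Mi66}, Atiyah, Bott and Milnor answered Smith's question affirmatively for semifree actions, using the fixed point formula for the signature operator. In dimension four, an affirmative answer was obtained by gauge theory in \cite{HL92} and \cite{BM93}. In \cite{CS82}, Cappell and Shaneson gave counterexamples for cyclic groups of order $4q\geq 8$. Their examples start in dimension nine, which has remained the smallest known dimension; see the introduction of \cite{Miz20}. Thresholds are known for two related phenomena. Actions on spheres with one fixed point begin in dimension six (see \cite{BKS90}), and so does nonlinear similarity of representations (\cite{CSSW89}, \cite{CS99}).

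The main new point in our construction is that the fixed set of the involution is allowed to have homology. Following Cappell and Shaneson, we pass from one representation to the other by tensoring some rotation planes with $\delta$. In small dimensions there is room to do this with only two planes. In dimensions five and six, the points with nontrivial isotropy then form a circle or a $2$-sphere, and duality for the torsion of the complement gives a contradiction. This is close in spirit to the parity conditions in nonlinear similarity (\cite{CS99}, \cite{HP05}). In dimension seven, these points form a $3$-manifold, which we are free to alter by surgery.

Let us briefly describe the action on $S^7$. We start with an equivariant $4$-plane bundle over a linear $3$-sphere, whose fibres over the two fixed points are different. Filling its sphere bundle with a free action is a surgery problem with fundamental group $\Z/12$. We show that the obstruction vanishes in projective $L$-theory by computing a multisignature on a one-sided hypersurface. The relevance of such hypersurfaces, and of the projective class group, is familiar from \cite{CS82} and \cite{HP05}. The result is a $2$-connected $7$-manifold whose third homology is a projective module. We cancel the class of this module using handles with isotropy of order two. The idea of changing a finiteness obstruction by non-free cells goes back to Oliver \cite{Ol75}.

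The second section treats cyclic actions in dimension at most six. In the third section, we collect what we need from surgery theory. The surgery problem is set up and analysed in the fourth section, and in the fifth section we realise all projective classes geometrically. The last section contains the two main theorems.

\section{Cyclic actions in dimension at most six}\label{sec:six}
All representations are real and orthogonal, and $S(R)$ and $D(R)$ denote the unit sphere and disc of a representation $R$. For a subgroup $P$, we write $R_P$ for the orthogonal complement of $R^P$.

Throughout this section, $G=\langle g\rangle$ is a cyclic group of order $N>1$, acting smoothly and effectively on a closed manifold $\Sigma$ with the integral homology of $S^n$, where $1\leq n\leq 6$. Let $x\neq y$ be fixed points, with tangent representations $V$ and $W$. \emph{We assume that $V$ and $W$ are isomorphic over every proper subgroup of $G$}, and we will show that $V\cong W$.

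By Smith theory, the fixed set of a $p$-subgroup is a mod $p$ homology sphere. It is therefore either $\{x,y\}$ or a connected orientable manifold, and it is a sphere if its dimension is at most two. Recall also that the tangent representation of a subgroup is constant along each component of its fixed set.

\begin{lemma}\label{lem:two}
If $\Sigma^G\neq\{x,y\}$, then $V\cong W$.
\end{lemma}
\begin{proof}
If $\dim\Sigma^P\leq 2$ for some Sylow subgroup $P$, then $G$ acts on the sphere $\Sigma^P$ with a sphere as fixed set. So $\Sigma^G$ is connected and we are done. Otherwise, $\Sigma^P$ is connected and has codimension at most three for every nontrivial Sylow subgroup $P$. If $P$ has odd order, then $V_P$ is an irreducible plane. Any two of the subspaces $V_P$ are thus either nested or orthogonal, and the same holds in $W$. Moreover, by connectedness,
$$V_P\subset V_Q\iff \Sigma^Q\subset\Sigma^P\iff W_P\subset W_Q.$$
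Group the Sylow subgroups $P$ according to the maximal $V_Q$ which contains $V_P$. This gives $G=K_1\times\dots\times K_s$, where each $\Sigma^{K_i}$ is connected, the $V_{K_i}$ are mutually orthogonal, and so are the $W_{K_i}$. The characters of $V$ and $W$ agree on each $K_i$, and both satisfy
$$n-\chi(k_1\cdots k_s)=\sum_i\,(n-\chi(k_i)),\qquad k_i\in K_i.$$
Hence they are equal.
\end{proof}

From now on we assume that $\Sigma^G=\{x,y\}$. Let $t^a$ be $\C$, with $g$ acting by $e^{2\pi ia/N}$. If $N$ is even, let $H=\langle g^2\rangle$, let $\delta$ be the sign representation of $G/H$, and let $z=g^{N/2}$. Since $\dim V^H=\dim W^H$, we can write
$$V=V_0\oplus k\delta,\qquad W=W_0\oplus k\delta,\qquad n=2r+k,$$
where $V_0$ and $W_0$ are sums of $r$ irreducible planes. For odd $N$ this holds with $k=0$. There is nothing to prove if $r=0$, so let $r\geq 1$.

\begin{lemma}\label{lem:sign}
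If $k=0$, then $V\cong W$.
\end{lemma}
\begin{proof}
Put $d_V(h)=\det(1-h|V)$. If $h$ generates $G$, then $\pm1$ are not eigenvalues of $h$, and the Atiyah--Bott formula \cite{AB68} shows that $\prod|\cot(\theta/2)|$, taken over the rotation angles of $h$, is the same at $x$ and at $y$. The square of this product at $x$ is $d_V(h^2)/d_V(h)^2$. So the positive function $f=d_V/d_W$ satisfies $f(h^2)=f(h)^2$ for all generators $h$. If $N$ is even, then $f(h^2)=1$. If $N$ is odd, then $h^{2^l}=h$ for some $l>0$. In both cases $f(h)=1$. Together with our assumption on proper subgroups, this gives
\begin{equation}\label{eq:det}
d_V(h)=d_W(h)\qquad\text{for all }h\in G.
\end{equation}

Let $p(T)=\prod(T-2\cos\theta)$, where $\theta$ runs over the $r$ rotation angles of $g$ on $V$. Define $q(T)$ in the same way for $W$. We have to show that $p=q$. Let $\varphi,\varphi'$ be the roots of $T^2+T-1$. Then
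\begin{gather*}
d_V(g)=p(2),\qquad d_V(g^2)=(-1)^rp(2)p(-2),\qquad d_V(g^3)=d_V(g)\,p(-1)^2,\\
d_V(g^4)=d_V(g^2)\,p(0)^2,\qquad d_V(g^5)=d_V(g)\,p(\varphi)^2p(\varphi')^2,\\
d_V(g^6)=d_V(g^2)\,p(-1)^2p(1)^2.
\end{gather*}
By \eqref{eq:det}, $p-q$ vanishes at $\pm2$. As it has degree less than $r$, we may assume that $r=3$ and $p-q=2c(T^2-4)$ with $c$ real and nonzero. Then $p$ and $q$ differ at $0$ and at $\pm1$. It follows from \eqref{eq:det} that $p(-1)=-q(-1)\neq0$, $p(0)=-q(0)$ and $p(1)=-q(1)$. Thus $p+q=2(T^3-T)$, and one computes
$$p(\varphi)p(\varphi')=1+10c+5c^2,\qquad q(\varphi)q(\varphi')=1-10c+5c^2.$$
These numbers have different absolute values, which contradicts \eqref{eq:det}.
\end{proof}

\begin{lemma}\label{lem:euler}
Suppose that $k\geq1$ and $V\not\cong W$. Then $4$ divides $N$, $N\geq 8$, $V_0=t^a\oplus t^b$ with $a$ and $b$ prime to $N$, and $W_0\cong V_0\otimes\delta$.
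\end{lemma}
\begin{proof}
We have $r\leq2$. Since $V_0$ and $W_0$ agree over $H$, one obtains $W_0$ by tensoring some of the summands of $V_0$ with $\delta$.

Suppose that $N\equiv2\bmod 4$. Tensoring with $\delta$ then changes the sign by which $z$ acts, while $\dim V^z=\dim W^z$. So $V_0=A\oplus B$ and $W_0=V_0\otimes\delta$, where $A=V^z$ and $B\otimes\delta=W^z$ are planes. As $\Sigma^z$ is a $2$-sphere, $A\cong B\otimes\delta$. This gives $V\cong W$.

Hence $4$ divides $N$, and $H$ contains all subgroups of prime order. Let $P\subset H$ be a nontrivial $p$-subgroup. Then $\Sigma^P$ is connected and orientable, of codimension $c<n$, and $G$ preserves the orientation of its normal bundle. The equivariant Thom class gives an element of $H^c_G(\Sigma;\Z)=H^c(BG;\Z)$. Restricting it to $x$ and $y$, we see that the Euler classes of $V_P$ and $W_P$ agree up to sign. The Euler class of $t^a$ in $H^*(BG;\Z)=\Z[u]/(Nu)$ is $au$. We conclude:
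\begin{itemize}
\item[(i)] if $\dim V_P=2$, then $V_P\cong W_P$;
\item[(ii)] if $V_P=t^a\oplus t^b$ and $W_P=t^{a'}\oplus t^b$ with $b$ prime to $N$, then $t^a\cong t^{a'}$.
\end{itemize}
By (i), $r=2$. Suppose that $V_0=t^a\oplus t^b$ and $W_0=t^{a'}\oplus t^b$ share a summand. If $b$ is not prime to $N$, apply (i) to a subgroup of prime order acting trivially on $t^b$. If $b$ is prime to $N$, apply (ii) to a $p$-subgroup of $H$ acting nontrivially on $t^a$. Either way $V\cong W$. So there is no common summand. It follows that $W_0\cong V_0\otimes\delta$ and that $N\neq4$. It also follows from (i) that $V_P=V_0$ for all $P$ of prime order, so $a$ and $b$ are prime to $N$.
\end{proof}

To exclude the remaining case we use torsion. For elements of $\Z G$, write $v\doteq v'$ if $v=\pm hv'$ for some $h\in G$. Denote by $v\mapsto\bar v$ and $v\mapsto v^\delta$ the ring automorphisms given by $g\mapsto g^{-1}$ and $g\mapsto-g$. If $|\chi(v)|=1$ for every character $\chi\colon G\to\C^\times$, then $v\doteq1$ by Parseval's identity. In particular, $\bar v\doteq v$ for every unit $v$.

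\begin{proposition}\label{prop:six}
Under the assumptions made at the beginning of this section, $V\cong W$.
\end{proposition}
\begin{proof}
Suppose not. Then we are in the situation of Lemma \ref{lem:euler}, and $n=4+k$ is $5$ or $6$. The fixed set of every subgroup of prime order is a $k$-sphere, so it equals the component $S$ of $\Sigma^H$ through $x$. Thus $G$ acts freely outside $S$, and $S$ is the union of two invariant discs centred at $x$ and $y$. Let $X$ be the complement of an open invariant tubular neighbourhood of $S$. Its boundary is the union of
$$\partial_0=S(V_0)\times D(k\delta)\qquad\text{and}\qquad\partial_1=S(W_0)\times D(k\delta).$$
By Alexander duality, both inclusions $\partial_i\subset X$ are homology equivalences. Let $v,v'\in(\Z G)^\times$ be the determinants of the torsions of $(X,\partial_0)$ and $(X,\partial_1)$. Milnor's duality theorem \cite{Mi66} says that $v'\doteq(v^*)^{(-1)^{n-1}}$, where $*$ is the involution $g\mapsto(-1)^kg^{-1}$. So $v'\doteq v^\delta$ if $n=5$, and $v'\doteq v^{-1}$ if $n=6$.

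Let $\alpha$ and $\beta$ be the generators of $G$ which act by $e^{2\pi i/N}$ on $t^a$ and $t^b$, respectively. The Reidemeister torsions of $\partial_0$ and $\partial_1$ are $(\alpha-1)(\beta-1)$ and $(z\alpha-1)(z\beta-1)$. Computing the Reidemeister torsion of $X$ in two ways gives
\begin{equation}\label{eq:tors}
(z\alpha-1)(z\beta-1)\,v'\doteq(\alpha-1)(\beta-1)\,v.
\end{equation}
A priori this holds modulo the norm element. It holds in $\Z G$ because both sides have augmentation zero.

Let $n=6$ and $\chi\neq1,\delta$. By \eqref{eq:tors}, $|\chi(v)|=1$ if $\chi(z)=1$, and
$$|\chi(v)|^2=\frac{|1+\chi(\alpha)|\,|1+\chi(\beta)|}{|1-\chi(\alpha)|\,|1-\chi(\beta)|}\qquad\text{if }\chi(z)=-1.$$
Replacing $\chi$ by $\chi\delta$ inverts these numbers. At the characters $1$ and $\delta$, a unit has value $\pm1$. Hence $vv^\delta\doteq1$. In both dimensions we therefore have, for some $h\in G$,
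\begin{equation}\label{eq:tors2}
(z\alpha-1)(z\beta-1)\,v^\delta=\pm h\,(\alpha-1)(\beta-1)\,v.
\end{equation}
Since $v^\delta\equiv v\bmod 2$, this implies
\begin{equation}\label{eq:mod2}
1+\alpha\beta+z\alpha+z\beta=h\,(1+\alpha\beta+\alpha+\beta)\qquad\text{in }\F_2G.
\end{equation}

Suppose that $\beta\neq\alpha^{\pm1}$, so that each side of \eqref{eq:mod2} has four distinct terms. We compare the terms in $H$ and those outside $H$. If $h\notin H$, then $h\{\alpha,\beta\}=\{1,\alpha\beta\}$, which forces $\alpha^2=1$ or $\beta^2=1$. This is impossible. If $h\in H$, then either $h=1$ and $\beta=z\alpha$, or $h=\alpha\beta=z$. In both cases $t^b\cong t^a\otimes\delta$, and so $V\cong W$.

Replacing $b$ by $-b$ if necessary, we can thus assume that $\beta=\alpha$. As $\alpha^4\neq1$, \eqref{eq:mod2} gives $h=1$. Replacing $v$ by $\alpha v$ if necessary, we can take the sign in \eqref{eq:tors2} to be $+$. Write $v=v_0+v_1$ with $v_0\in\Z H$ and $v_1\in g\Z H$. Then \eqref{eq:tors2} reads
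$$(1+\alpha^2-2z\alpha)(v_0-v_1)=(1+\alpha^2-2\alpha)(v_0+v_1).$$
Its components in $\Z H$ and $g\Z H$ give
$$(1+z)v_1=0\qquad\text{and}\qquad(1+\alpha^2)v_1=(1-z)\alpha v_0.$$
So $v_1=(1-z)w$ for some $w\in\Z G$, and $\alpha v_0-(1+\alpha^2)w$ is a multiple of $1+z$. Hence $v_0$ and $v_1$ have even augmentation. This is impossible, since $v$ is a unit.
\end{proof}

\section{Surgery-theoretic preliminaries}
In this section, we recall the facts about surgery obstruction groups which we need. General references are \cite{Wa99} and \cite{Ra81}.

For the rest of the paper, $G=\langle g\rangle$ has order $12$. We keep the notation $H=\langle g^2\rangle$, $z=g^6$, $t^a$ and $\delta$, and we write $C_m$ for the subgroup of order $m$. The groups $L^h_*$ and $L^p_*$ are formed from finitely generated free and projective modules, respectively. The orientation character is trivial unless $\delta$ is displayed. The image of $\sigma\in L^h_*$ in $L^p_*$ is denoted by $\sigma^p$.

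\begin{theorem}[\cite{Bak76}, {\cite[Chapter 13A]{Wa99}}; see also \cite{HT00}]\label{thm:L}
\leavevmode
\begin{itemize}
\item[(1)] An element of $L^p_6(\Z G)$ with vanishing multisignature is either zero or the image of the Kervaire element of $L_6(\Z)$.
\item[(2)] Induction gives an isomorphism $\Z/2\cong L_7^p(\Z C_2)\to L_7^p(\Z H)$.
\item[(3)] For all integers $a,b$, there is a nonsingular even hermitian form on a free $\Z C_3$-module with signature $8a$ at the trivial character and $4b$ at the two nontrivial characters.
\end{itemize}
\end{theorem}

There is an exact sequence
\begin{equation}\label{eq:rel}
L_7^p(\Z H)\xrightarrow{\ \Ind\ }L_7^p(\Z G,\delta)\longrightarrow L_7^p(\Z H\to\Z G,\delta).
\end{equation}
Passing to the interval bundle with fibre $D(\delta)$ defines a transfer
$$\pi^!\colon L_6^p(\Z G)\to L_7^p(\Z H\to\Z G,\delta);$$
see \cite[Chapters 11 and 12C]{Wa99}, \cite[Section 7.6]{Ra81} and \cite{Ha82}. It sends a form on a module $K$, placed in degree three, to a quadratic Poincar\'e pair whose boundary is induced from the restricted form $\Res_HK$, and whose underlying map is the multiplication $\Z G\otimes_{\Z H}K\to K$.

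Its geometric meaning is the following. Let $X$ be the $D(\delta)$-bundle over a compact oriented $6$-manifold $X_1$ with fundamental group $G$. Let $f\colon M\to X$ be a degree one normal map, transverse to $X_1$, and let $f_1$ be its restriction over $X_1$. Suppose that $f|_{\partial M}$ is a homotopy equivalence which is split along $\partial X_1$. Then the image of $\sigma(f)^p$ in the relative group is $\pm\pi^!\sigma(f_1)^p$. Indeed, the complement of a tubular neighbourhood of $X_1$ has fundamental group $H$, and so does not contribute.

\begin{lemma}\label{lem:kernel}
Let $\lambda\in L_6^p(\Z G)$ be represented by a form on $K$. If $\Res_HK$ has a Lagrangian $L$ with $K=L\oplus gL$, then $\pi^!\lambda=0$.
\end{lemma}
\begin{proof}
The Lagrangian gives an algebraic null-cobordism $K\to K/L$ of $\Res_HK$ over $\Z H$. Gluing the induced null-cobordism to the pair above does not change its class in the relative group. The resulting closed complex is chain equivalent to the mapping cone of $\Z G\otimes_{\Z H}L\to K$. This map is an isomorphism.
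\end{proof}

\begin{lemma}\label{lem:proj}
Let $f\colon(M,Y)\to(X,\partial X)$ be a degree one normal map of $7$-manifolds with $f|_Y$ a homotopy equivalence, $Y$ connected and $\pi_1(Y)=\pi_1(X)=G$. If $\sigma(f)^p=0$, then $f|_Y$ also extends to a $3$-connected degree one normal map $(M',Y)\to(X,\partial X)$ whose kernel $K_3(M')$ is a finitely generated projective $\Z G$-module.
\end{lemma}
\begin{proof}
By the Rothenberg sequence \cite{Ra73}, every element of the kernel of $L^h_7\to L^p_7$ is represented by a formation of the following kind: the hyperbolic form on $(P\oplus Q)\oplus(P\oplus Q)^*$, with the two free Lagrangians $P\oplus Q$ and $P\oplus Q^*$. Choose such a formation for $-\sigma(f)$. Wall's construction \cite[Theorem 6.5]{Wa99} realises it by a $3$-connected normal map $(Z;Y,Y_1)\to Y\times[0,1]$, which is the identity on $Y$ and a homotopy equivalence on $Y_1$. The kernel $K_3(Z)$ is the quotient of the hyperbolic module by the sum of the two Lagrangians, namely $P^*$. The normal map on $M\cup_YZ$ has vanishing obstruction, so it is bordant relative to $Y_1$ to a homotopy equivalence defined on some $M''$. Take $M'=M''\cup_{Y_1}Z$.
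\end{proof}

\section{The seven-dimensional surgery obstruction}
Let $\zeta=e^{2\pi i/12}$, and let $V_0$ and $W_0$ be the quaternions $\mathbb H=\C\oplus\C j$, with $g$ acting by left multiplication by $\zeta$ and $\zeta^7=-\zeta$, respectively. Thus $V_0\cong t\oplus t$ and $W_0\cong t^5\oplus t^5$. Put
$$U=\delta\oplus t^2,\qquad V=V_0\oplus U,\qquad W=W_0\oplus U.$$
The $3$-sphere $S(U\oplus\R)$ is the union of two copies $D_x$ and $D_y$ of $D(U)$, centred at its fixed points $x$ and $y$. Define
$$\phi\colon S(U)\to S(\mathbb H),\qquad \phi(s,w)=\frac{s+w^4j}{|s+w^4j|}\qquad(s\in\delta,\ w\in t^2).$$
Since $\zeta^8=-\zeta^2$ and $j\zeta^{-1}=\zeta j$, we have $\phi(gu)=-\zeta\,\phi(u)\,\zeta^{-1}$. So left multiplication by $\phi$ is an equivariant bundle isomorphism $S(U)\times V_0\to S(U)\times W_0$.

\begin{definition}
Let $E$ be the $G$-vector bundle over $S(U\oplus\R)$ obtained by gluing $D_x\times V_0$ to $D_y\times W_0$ by $\phi$. The action on $S(E)$ is free. We put
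$$Y=S(E)/G,\qquad X=\big(D(U\oplus\R)\times S(V_0)\big)/G,$$
and we denote by $X_1\subset X$ the hypersurface $\big(D(t^2\oplus\R)\times S(V_0)\big)/G$.
\end{definition}

The $G$-manifold $D(E)$ has exactly two fixed points, with tangent representations $V$ and $W$. The manifold $X_1$ is oriented, and $X$ is the $D(\delta)$-bundle over it, with corners rounded.

\begin{lemma}\label{lem:cover}
Let $R$ be $U$ or $U\oplus\R$, and let $S^3$ be $S(V_0)$ or $S(W_0)$. The threefold covering
$$\big((D(R),S(R))\times S^3\big)/C_4\longrightarrow\big((D(R),S(R))\times S^3\big)/G$$
induces an isomorphism on relative integral homology.
\end{lemma}
\begin{proof}
The determinant of $R$ is $\delta$. The Thom isomorphism therefore identifies the map with $H_*(S^3/C_4;\Z^\delta)\to H_*(S^3/G;\Z^\delta)$. Both sides are $\Z/2$ in degrees $0$ and $2$, and zero otherwise. Precomposing with the transfer gives multiplication by $3$.
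\end{proof}

We will use the lemma through obstruction theory. Consider a fibration over the target with simply connected fibre, whose homotopy groups form constant coefficient systems, and a section over the subspace. Then pulling back is a bijection between the relative homotopy classes of extensions of this section and those of extensions of its pullback.

\begin{proposition}\label{prop:normal}
There is a degree one normal map $f\colon(M,Y)\to(X,\partial X)$, transverse to $X_1$, with the following properties:
\begin{itemize}
\item $f|_Y$ is induced by an equivariant map $S(E)\to S(U\oplus\R)\times S(V_0)$ over $S(U\oplus\R)$ which is a homotopy equivalence on each fibre;
\item the obstructions $\sigma=\sigma(f)\in L^h_7(\Z G,\delta)$ and $\sigma_1=\sigma(f_1)\in L_6^h(\Z G)$ restrict to zero over $C_4$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $G$ act on $S(\mathbb H)$ by $g\cdot q=-\zeta q\zeta^{-1}$, so that $\phi$ is equivariant. The element $z$ acts trivially on both $S(U)$ and $S(\mathbb H)$. The group $C_4/\langle z\rangle$ acts freely on the $2$-sphere $S(U)$, and it fixes the point $j$ of the $2$-connected space $S(\mathbb H)$. So $\phi$ is $C_4$-homotopic to a constant. Hence the trivialisation of $E$ over $D_x$ extends to an isomorphism $E\cong S(U\oplus\R)\times V_0$ of $C_4$-bundles. Let $F'\colon S(E)\to S(V_0)$ be the resulting projection.

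A $G$-map $S(E)\to S(V_0)$ is a section of an oriented $S^3$-bundle over $Y$. Over $D_x$, the map $F'$ is $G$-equivariant. By Lemma \ref{lem:cover}, applied to $D_y\times S(W_0)$, there is a $G$-map $F\colon S(E)\to S(V_0)$ which is $C_4$-homotopic to $F'$. Together with the bundle projection, $F$ induces a homotopy equivalence $f_\partial\colon Y\to\partial X$ as in the first assertion.

Denote the threefold covers belonging to $C_4$ by a prime. The map $f_\partial'$ is homotopic over $S(U\oplus\R)/C_4$ to a diffeomorphism. Using this homotopy on a collar, we extend $f_\partial'$ to a homotopy equivalence $f_0'$ from a manifold onto $X'$, which is also a homotopy equivalence over $X_1'$. The normal invariant of $f_0'$ is a map $X'\to\mathrm{G/O}$ extending the pullback of the normal invariant $\partial X\to\mathrm{G/O}$ of $f_\partial$. By Lemma \ref{lem:cover}, applied to $(X,\partial X)$, it comes from an extension over $X$. This extension corresponds to a normal map $f$ with $f|_Y=f_\partial$, whose cover $f'$ is normally bordant to $f'_0$ relative to the boundary. Making $f$ and the bordism transverse to the hypersurfaces gives the second assertion.
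\end{proof}

Let $\chi_k$ be the character of $G$ with $\chi_k(g)=\zeta^k$. The multisignature of an element of $L^p_6(\Z G)$ has the form $\sum_k m_k\chi_k$ with $m_{-k}=-m_k$.

\begin{lemma}\label{lem:multi}
The multisignature of $\sigma_1$ has $m_k=0$ for even $k$, and $(m_1,m_5,m_9)=\pm(4,4,-8)$.
\end{lemma}
\begin{proof}
Let $\widetilde M_1$ be the $G$-cover of $f^{-1}(X_1)$, and let $E_1$ be the restriction of $E$ to the $2$-sphere $S(t^2\oplus\R)$. The intersection forms of $D(E_1)$ and of the universal cover of $X_1$ vanish. So the multisignature of $\sigma_1$ is the $G$-signature of the closed $6$-manifold $D(E_1)\cup\widetilde M_1$. This character is purely imaginary, so it vanishes at $1$ and $z$. Any other element $g^l$ fixes only $x$ and $y$. Its rotation angles there are
$$\Big(\frac{l\pi}{3},\frac{l\pi}{6},\frac{l\pi}{6}\Big)\qquad\text{and}\qquad\Big(-\frac{l\pi}{3},\frac{7l\pi}{6},\frac{7l\pi}{6}\Big).$$
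By the Atiyah--Bott formula, the value of the character at $g^l$ is, up to a sign independent of $l$,
$$i\cot\frac{l\pi}{6}\,\Big(\cot^2\frac{l\pi}{12}-\cot^2\frac{7l\pi}{12}\Big).$$
This is $24i$ for $l=1,5$, it is $-24i$ for $l=7,11$, and it is zero otherwise. Hence $m_k=\pm4\big(\sin(k\pi/6)+\sin(5k\pi/6)\big)$.
\end{proof}

\begin{lemma}\label{lem:transfer}
We have $\pi^!\sigma_1^p=0$.
\end{lemma}
\begin{proof}
We represent $\sigma_1^p$ by a form as in Lemma \ref{lem:kernel}. Setting $z=1$ and $z=-1$ exhibits $\Z H$ as the fibre product of two copies of $\Z C_3$ over $\F_2C_3$. By Theorem \ref{thm:L}(3), there is a sesquilinear form $\psi_-$ on a free $\Z C_3$-module such that $\psi_-+\psi_-^*$ is nonsingular, with signature $-8$ at the trivial character and $4$ at the other two. Its rank is even. The quadratic form defined by $\psi_-$ over $\F_2C_3=\F_2\times\F_4$ is hyperbolic. Indeed, the reduction of an even unimodular integral form has Arf invariant zero, and hermitian forms over $\F_4$ are classified by their rank.

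Let $\psi_+$ be a hyperbolic $(-1)$-quadratic form of the same rank over $\Z C_3$. Choose an isometry between the reductions of $\psi_+$ and $\psi_-$ modulo $2$. Adding to $\psi_+$ a term $\xi+\xi^*$, we can assume that the isometry identifies the sesquilinear forms themselves. Milnor patching then gives a projective $\Z H$-module $L$ with a sesquilinear form $\psi$, which specialises to $\psi_\pm$ at $z=\pm1$. In particular, $\psi-z\psi^*$ is nonsingular.

Consider the $(-1)$-quadratic form $g^3\psi$ on $K=\Z G\otimes_{\Z H}L$. The associated skew-hermitian form is
$$g^3\psi-g^{-3}\psi^*=g^3(\psi-z\psi^*).$$
It is nonsingular, so we obtain $\lambda\in L_6^p(\Z G)$. On $L$ the form $g^3\psi$ takes values in $g\Z H$. Thus $L$ is a Lagrangian of $\Res_HK$, and $\pi^!\lambda=0$ by Lemma \ref{lem:kernel}.

The form is hyperbolic modulo $z-1$. So its signature at $\chi_k$ vanishes for even $k$, and its restriction to $C_4$ has Arf invariant zero. At $\chi_1$, $\chi_5$ and $\chi_9$ the skew-hermitian form becomes $i(\psi_-+\psi_-^*)$, and of these three characters only $\chi_9$ is trivial on $C_3$. By Lemma \ref{lem:multi}, the multisignature of $\sigma_1^p\pm\lambda$ vanishes for one choice of sign. The restriction of this element to $C_4$ has Arf invariant zero, by Proposition \ref{prop:normal}. The restriction of the Kervaire element is the sum of three Kervaire forms and has Arf invariant one. So $\sigma_1^p\pm\lambda=0$ by Theorem \ref{thm:L}(1).
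\end{proof}

\begin{proposition}\label{prop:sigma1}
There is a closed $2$-connected smooth $G$-manifold $\Sigma_1$ of dimension seven such that
\begin{itemize}
\item there are exactly two fixed points, with tangent representations $V$ and $W$;
\item the action is free outside a $3$-dimensional submanifold;
\item $H_3(\Sigma_1;\Z)$ is a projective $\Z G$-module.
\end{itemize}
\end{proposition}
\begin{proof}
The homotopy equivalence $f|_Y$ is fibrewise, so it is split along $\partial X_1$. By Lemma \ref{lem:transfer} and \eqref{eq:rel}, $\sigma^p$ is induced from $L_7^p(\Z H)$. By Theorem \ref{thm:L}(2), it is then induced from $C_2$. So $\sigma^p=\Ind_{C_4}^G\tau$ for some $\tau\in L^p_7(\Z C_4,\delta)$ with $2\tau=0$. The double coset formula and Proposition \ref{prop:normal} give
$$\tau=3\tau=\Res_{C_4}\sigma^p=0.$$
Hence $\sigma^p=0$. Let $M'$ be as in Lemma \ref{lem:proj}, and put $\Sigma_1=D(E)\cup_{S(E)}\widetilde M'$. The fibre homotopy equivalence on $S(E)$ extends radially to a homotopy equivalence of disc bundles. We obtain an equivariant map of degree one
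$$\Sigma_1\longrightarrow \big(S(U\oplus\R)\times D(V_0)\big)\cup\big(D(U\oplus\R)\times S(V_0)\big)\cong S^7,$$
whose homology kernels are those of $M'$. Finally, $\Sigma_1$ is simply connected by the van Kampen theorem.
\end{proof}

\section{Realisation of projective classes}
In this section, we show that every element of $\widetilde K_0(\Z G)$ occurs as the third homology of a $G$-manifold with the same representation at both fixed points. Put $\overline G=G/\langle z\rangle$.

\begin{lemma}\label{lem:pic}
Every element of $\widetilde K_0(\Z G)$ is represented by a projective ideal of the form $I=\ker(\Z G\to\Z\overline G/(a))$, where $a\in\Z\overline G$ is a unit modulo $2$.
\end{lemma}
\begin{proof}
The ring $\Z G$ is commutative, connected and one-dimensional, so $\widetilde K_0(\Z G)=\Pic(\Z G)$. Let $\Lambda=\Z[g]/(g^6+1)$. We use the Mayer--Vietoris sequences of units and Picard groups for
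$$\Z\overline G\cong\Z C_3\times_{\F_2C_3}\Z C_3,\qquad \Lambda\cong\Z[i]\times_{\F_9}\Z[\zeta],\qquad \Z G\cong\Z\overline G\times_{\F_2\overline G}\Lambda.$$
We have $\Pic(\Z C_3)=0$ and $(\F_2C_3)^\times=C_3$, so $\Pic(\Z\overline G)=0$. The rings $\Z[i]$ and $\Z[\zeta]$ are principal ideal domains, and the unit $1-\zeta$ maps to the generator $1-i$ of $\F_9^\times$. So $\Pic(\Lambda)=0$. Every class in $\Pic(\Z G)$ is therefore represented by
$$\{(p,q)\in\Z\overline G\times\Lambda : ap=q\text{ in }\F_2\overline G\}$$
for some $a$ which is a unit modulo $2$. Multiplication by $a$ on $\Z\overline G$ has odd determinant, so $(p,q)\mapsto(ap,q)$ is an isomorphism of this module onto $I$.
\end{proof}

\begin{proposition}\label{prop:sigma2}
Let $P$ be a finitely generated projective $\Z G$-module. There is a closed $2$-connected smooth $G$-manifold $\Sigma_2$ of dimension seven such that
\begin{itemize}
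\item there are exactly two fixed points, both with tangent representation $V$;
\item the action is free outside a $3$-dimensional submanifold;
\item $P\oplus H_3(\Sigma_2;\Z)$ is a free $\Z G$-module.
\end{itemize}
\end{proposition}
\begin{proof}
Choose $a$ and $I$ as in Lemma \ref{lem:pic} with $[I]=[P]$. The module $T=\Z\overline G/(a)$ is finite of odd order.

The group $\overline G$ acts on the $4$-disc $D(U\oplus\R)$. On the boundary it acts freely outside the circle $S(\delta\oplus\R)$. Attach an orientable $1$-handle with both feet in a small ball in the free part, together with its translates under $\overline G$. The resulting manifold and its boundary have first homology $\Z\overline G$. Represent $a$ by a loop in the free part of the boundary. By general position, we can assume that it is embedded and disjoint from its translates. Its normal bundle is trivial, and we attach a $\overline G$-orbit of $2$-handles along it. This gives an orientable $4$-manifold $B$ whose only nonzero reduced homology group is $H_1(B)=T$.

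Let $A_0=B\times D(V_0)$, with the diagonal action of $G$ and corners rounded. Its boundary has exactly two fixed points, both with tangent representation $V$, and the action on $\partial A_0$ is free outside $\partial B\times\{0\}$. All further handles will have index at most three and will be attached in free $G$-orbits. By general position, any homotopy class of circles or $2$-spheres can be represented by an embedded sphere in the free part of the boundary which is disjoint from its translates.

As $T$ has odd order, $A_0$ has a unique spin structure, which $G$ preserves up to orientation. Attach $s$ orbits of $2$-handles to kill the fundamental group, with framings for which the spin structure extends. For the resulting manifold $A_1$ there is an exact sequence
$$0\to H_2(A_1)\to(\Z G)^s\to T\to0.$$
By Schanuel's lemma, $H_2(A_1)$ is projective and has class $[I]=[P]$. Since $A_1$ is simply connected and spin, we can attach orbits of $3$-handles along any finite generating family of $H_2(A_1)$. The resulting manifold $A$ is $2$-connected, and $H_3(A)$ is the kernel of a surjection from a free module onto $H_2(A_1)$. So $P\oplus H_3(A)$ is stably free. It is free if the generating family includes enough zeros.

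Put $\Sigma_2=\partial A$. The $8$-manifold $A$ has only handles of index at most three, so the pair $(A,\partial A)$ is $4$-connected. Hence $\Sigma_2$ is $2$-connected and $H_3(\Sigma_2)\cong H_3(A)$.
\end{proof}

\section{Application to Smith's question}
We now combine the results of the previous sections.

\begin{theorem}\label{thm:six}
Let a compact Lie group act smoothly on a closed manifold with the integral homology of $S^n$, where $n\leq6$. Then the tangent representations at any two fixed points are isomorphic.
\end{theorem}
\begin{proof}
The case $n=0$ is trivial. Representations are determined by their characters, and the elements of finite order are dense. So it is enough to treat finite cyclic groups. For these we argue by induction on the order. If the action is not effective, we pass to a quotient. If it is effective, the induction hypothesis applies to all proper subgroups, and the assertion is Proposition \ref{prop:six}.
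\end{proof}

\begin{theorem}\label{thm:seven}
The cyclic group of order $12$ acts smoothly on the standard sphere $S^7$ with exactly two fixed points, at which the tangent representations are the non-isomorphic representations
$$t\oplus t\oplus t^2\oplus\delta\qquad\text{and}\qquad t^5\oplus t^5\oplus t^2\oplus\delta.$$
\end{theorem}
\begin{proof}
These are the representations $V$ and $W$. They are not isomorphic, since $g$ has trace $2\sqrt3$ on the first and $-2\sqrt3$ on the second. The theorem follows from two claims.

\medskip\noindent\underline{Claim A:} The group $G$ acts smoothly on a homotopy $7$-sphere $\Sigma$ with exactly two fixed points and tangent representations $V$ and $W$.

\medskip
Take $\Sigma_1$ from Proposition \ref{prop:sigma1}, and $\Sigma_2$ from Proposition \ref{prop:sigma2} with $P=H_3(\Sigma_1)$. Form their equivariant connected sum at fixed points with tangent representation $V$. It is $2$-connected, it has exactly two fixed points, with representations $V$ and $W$, and its third homology is a free $\Z G$-module. Represent a basis of this module by $3$-spheres. Since $3+3<7$, we can assume that they miss the non-free set, and that they and all their translates are disjointly embedded. Their normal bundles are trivial, as $\pi_2(SO(4))=0$. Perform equivariant surgery on these spheres. Their classes form a $\Z$-basis of the third homology, so by Poincar\'e duality they have dual classes. The surgeries therefore kill the third homology and create no new homology \cite[Section 5]{KM63}. The result is a closed $3$-connected $7$-manifold, that is, a homotopy sphere.

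\medskip\noindent\underline{Claim B:} The manifold $\Sigma$ is diffeomorphic to $S^7$.

\medskip
It suffices to show that the Eells--Kuiper invariant $\mu(\Sigma)\in\mathbb Q/\Z$ vanishes \cite{EK62}. Choose an invariant metric. Let $D$ be the spin Dirac operator, $d=\dim_\C\ker D$, and let $\mathcal B$ be the odd signature operator. Let $\widehat p_1$ be a primitive of the first Pontryagin form $p_1$. Up to sign conventions, we have (\cite{Do75}, \cite{KS88})
$$\mu(\Sigma)\equiv\frac{\eta(D)+d}{2}+\frac{\eta(\mathcal B)}{224}-\frac1{896}\int_\Sigma\widehat p_1\wedge p_1\mod\Z.$$
The isometry $g^3$ reverses the orientation, so the two $\eta$-invariants and the integral vanish. It remains to show that $d$ is even.

By Smith theory, $g^3$ has exactly two fixed points. Give $S^1$ the non-bounding spin structure, and let $\gamma$ be the isometry of $\Sigma\times S^1$ given by $g^3$ and a reflection. It preserves the orientation and the spin structure, so it has a lift $\widetilde\gamma$ to the spinor bundle, and $\widetilde\gamma^4=\pm1$. The spaces $\mathcal H^\pm$ of harmonic half-spinors on $\Sigma\times S^1$ both have dimension $d$. Clifford multiplication by the unit vector field along $S^1$ interchanges them and anticommutes with $\widetilde\gamma$. So the Lefschetz number of $\widetilde\gamma$ is $2\operatorname{tr}(\widetilde\gamma|\mathcal H^+)$.

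The map $\gamma$ has four fixed points, each with rotation angles $\pm\pi/2,\pm\pi/2,\pi,\pi$. In the Atiyah--Bott formula \cite{AB68}, each of them contributes a term of absolute value $\prod|2\sin(\theta/2)|^{-1}=1/8$. Hence $|\operatorname{tr}(\widetilde\gamma|\mathcal H^+)|\leq1/4$. Up to a factor of absolute value one, this trace is a sum of $d$ fourth roots of unity, and thus a Gaussian integer. So the sum is zero, which forces $d$ to be even. This proves Claim B and the theorem.
\end{proof}

The two theorems together give the following.

\begin{corollary}
The smallest dimension of a sphere on which a finite group acts smoothly with exactly two fixed points and non-isomorphic tangent representations is seven. The same holds for homotopy spheres and for integral homology spheres.
\end{corollary}

\begin{remark}
The representations in Theorem \ref{thm:seven} are isomorphic over $C_4$ and over $H$, and hence over every proper subgroup. So the corollary remains true if one requires the two representations to agree on all subgroups of prime power order, as is done in much of the literature (see \cite{PS02}).
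\end{remark}

\begin{remark}
Our results do not decide Smith's question on $S^8$. Lemma \ref{lem:cover} relies on the generator reversing the orientation. For an action with two isolated fixed points, this can only happen in odd dimensions.
\end{remark}

\end{document}
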